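\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Urg}{\mathrm{Urg}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\HAck}{\mathbf F_{\omega^\omega}}
\newcommand{\lab}[1]{\mathsf{#1}}
\newcommand{\st}[1]{\xrightarrow{#1}}

\begin{document}

\title[Timed systems with unboundedly many clocks]{Behavioural equivalences for timed systems\\ with unboundedly many clocks}
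\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Timed bisimilarity is decidable for timed automata, whose number of clocks is fixed in advance. We study dense-time systems that create clocks as they run: networks of timed automata with thread creation, also called timed basic parallel processes. We characterise strong timed bisimilarity by additive invariants and determine its complexity. It is EXPTIME-complete, for any number of clocks per thread, if every thread can come to rest without letting time pass. Otherwise it is decidable and hyper-Ackermann-complete with one clock per thread, and undecidable with two. Time-abstract bisimilarity is undecidable already with one clock. Decidability for one clock does not depend on the type of branching: it extends to probabilistic and weighted systems, and to synchronisation with maximal progress.
\end{abstract}

\maketitle

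\section{Introduction}

Two results from the early 1990s showed that behavioural equivalence can be decided on infinite state spaces. \v{C}er\=ans \cite{Cerans} treated dense time, with a fixed number of clocks. Christensen, Hirshfeld and Moller \cite{CHM} treated basic parallel processes (BPP), which create components without bound but have no notion of time. Calculi such as Timed CCS \cite{Wang} have both features. A server that starts a timer for each request already holds unboundedly many real-valued clocks.

Brengos and Peressotti \cite{BP} give a uniform account of the equivalences of timed systems. They obtain eight equivalences by choosing whether to abstract from silent moves, from durations and from branching, and they order these in a spectrum shared by non-deterministic, weighted and probabilistic systems. Their theory does not say which equivalences can be decided. When clocks are created dynamically, neither classical method answers this question. The region construction needs a bound on the number of clocks, and the tableaux for BPP need finitely many kinds of component.

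In this paper we study the question for the dense-time basic parallel processes of Clemente, Hofman and Totzke \cite{CHT}, which we call \emph{networks}. A state is a multiset of threads. Each thread is a timed automaton that may spawn further threads or terminate. A network is \emph{quiescent} if every thread can reach, in zero time, a state where no action is currently enabled. This holds, for instance, whenever it is impossible to perform infinitely many actions in one instant.

\begin{theorem}\label{thm:main}
Strong timed bisimilarity is
\begin{enumerate}
\item \textup{EXPTIME}-complete for quiescent networks with arbitrarily many clocks per thread;
\item decidable and $\HAck$-complete for networks with one clock per thread;
\item undecidable, and $\Pi^0_1$-complete, for networks with two clocks per thread.
\end{enumerate}
\end{theorem}

Here $\HAck$ is the hyper-Ackermannian complexity class \cite{Schmitz}. Timed bisimilarity is EXPTIME-hard for single timed automata \cite{LS}, so in the quiescent case thread creation does not raise the complexity class. We also settle all but one of the other entries of Figure~\ref{fig:results}, and we extend the decidability in (2) to coalgebras for any effective finitary functor with a compositional parallel operator.

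\begin{figure}[ht]
\centering
\begin{tabular}{l|c|c}
 & one clock per thread & two or more\\ \hline
strong timed bisimilarity & $\HAck$-complete & undecidable\\
weak timed bisimilarity & open & undecidable\\
strong and weak time-abstract bisimilarity & undecidable & undecidable\\
the four language equivalences (from \cite{Hir93}) & undecidable & undecidable
\end{tabular}
\caption{The spectrum of \cite{BP} on networks.}\label{fig:results}
\end{figure}

\subsection*{Synopsis and related work}
Networks were introduced in \cite{CHT}, which determines the complexity of reachability and coverability. We know of no earlier result on their bisimilarity. The closest results concern other models of time: BPP with durational actions \cite{BLS,Lasota} and discrete-time timed-arc BPP \cite{Srba}. Our work proceeds by:
\begin{itemize}
\item characterising timed bisimilarity by additive invariants (Section~\ref{sec:inv});
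\item deriving the upper bounds of Theorem~\ref{thm:main} (Section~\ref{sec:upper});
\item proving the lower bounds and treating the rest of the spectrum (Section~\ref{sec:lower});
\item extending decidability to other types of branching and composition (Section~\ref{sec:beyond}).
\end{itemize}
Sections~\ref{sec:networks} and~\ref{sec:background} contain definitions and background, and Section~\ref{sec:conclusion} lists open cases.

We build on several known ideas. Our invariants develop Jan\v{c}ar's distance-to-disabling functions for untimed BPP \cite{Jancar}. Encoding a channel by events one time unit apart is standard for timed language problems \cite{AD,LW}, and our reductions use Defender's forcing \cite{JS}. Section~\ref{sec:beyond} follows the method of finite bisimulation bases \cite{Caucal,CHM,Hir94,Srba}. Its finiteness lemma is the monoid form of the equivariant Hilbert basis theorem \cite{Cohen,GL}.

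\section{Timed networks and behavioural equivalences}\label{sec:networks}

\subsection{Networks and their semantics}

\begin{definition}
A \emph{network} with $k\ge1$ clocks consists of finite sets $\mathcal X$ of nonterminals and $\Sigma$ of labels, and finitely many rules
\[
X\st{a,\ \varphi}Y_1[r_1]+\dots+Y_l[r_l]\qquad(l\ge0).
\]
Here $a\in\Sigma$, the guard $\varphi$ is a conjunction of comparisons between clocks and natural numbers, and each $r_i$ assigns to every clock either a clock or a natural number.
\end{definition}

Trivial guards and assignments are omitted. In \cite{CHT} rules are unlabelled and all children receive the same assignment. Our lower bounds respect the latter restriction and use only resets to $0$.

Let $M\ge1$ bound all constants and let $m\ge1$ bound the number of children of a rule. Guards cannot distinguish values above $M$, so we replace all of them by $\infty$. A \emph{thread} is a pair $(X,v)$ with $v\in([0,M]\cup\{\infty\})^k$. A \emph{configuration} is a finite multiset of threads. Configurations form a commutative monoid $(\Conf,+,0)$, and $|\alpha|$ is the number of threads of $\alpha$.

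If $v$ satisfies the guard of the rule above, the triple $\bigl((X,v),a,\sum_i(Y_i,v[r_i])\bigr)$ is an \emph{event} with \emph{source} $(X,v)$. An event $(\theta,a,\beta)$ induces the instantaneous \emph{steps} $\theta+\gamma\st a\beta+\gamma$. The \emph{delay} $\alpha\oplus t$ adds $t\ge0$ to every clock of every thread. The timed transition system of the network has $\alpha\st{(a,t)}\beta$ whenever $\alpha\oplus t\st a\beta$.

\begin{definition}
A network is \emph{quiescent} if from every thread some sequence of steps leads to a configuration that has no steps.
\end{definition}

\begin{example}
The rules $S\st{\lab{req},\ x>0}(S+J)[x:=0]$ and $J\st{\lab{ack},\ 1\le x\le2}0$ describe a server. It is quiescent, although it can run forever and hold arbitrarily many distinct clock values.
\end{example}

\subsection{Timed behavioural equivalences}
We use the definitions of \cite[Section~2.1]{BP}. A \emph{strong timed bisimulation} matches each transition labelled $(a,t)$ with one labelled $(a,t)$. A \emph{strong time-abstract bisimulation} may match it with one labelled $(a,t')$ for any $t'$. The weak variants absorb a silent label $\tau$, and they agree with the strong ones when $\tau$ does not occur. Each of the four bisimilarities has a corresponding language equivalence, for which we let every configuration accept after any delay.

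Write $\sim$ for strong timed bisimilarity. The closure of a timed bisimulation under delays is again a timed bisimulation. Hence $\sim$ is the largest symmetric relation that is closed under delays and matches steps. In each round of the corresponding game, Attacker either delays both configurations by the same amount or performs a step on one side. Defender must answer a step by an equally labelled step on the other side, and loses if there is none.

An instance of an equivalence problem consists of a network, with constants in binary, and two explicitly listed \emph{rational} configurations, meaning that their finite clock values are rational.

\section{Background}\label{sec:background}

\subsection{Symmetries of time}
Following \cite{BL}, we describe regions as orbits. Let $G$ be the group of increasing bijections $g\colon\R\to\R$ with $g(0)=0$ and $g(v+1)=g(v)+1$. With $g(\infty)=\infty$, it acts on threads, configurations and events. The \emph{phase} of a finite value is its fractional part, and the phase of $\infty$ is $0$. Every increasing injection from a finite subset of $(0,1)$ into $(0,1)$ extends to an element of $G$. The \emph{$N$-grid} is the set $\frac1N\Z\cup\{\infty\}$.

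\begin{lemma}\label{lem:sym}
Let $g\in G$.
\begin{enumerate}
\item The map $g$ sends events to events.
\item There are an increasing bijection $t\mapsto t'$ of $[0,\infty)$ and elements $g_t\in G$ such that $g_t(\alpha\oplus t)=g\alpha\oplus t'$ for all $\alpha$ and $t$.
\item If $\alpha,\beta$ lie on the $N$-grid, the orbit of $(\alpha\oplus t,\beta\oplus t)$ is constant for $t$ strictly between two consecutive grid points, and for $t>M$. So every such orbit is attained by some $t\le M+1$ on the $2N$-grid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $g$ preserves the order and fixes the integers. (2) Put $t'=-g(-t)$ and $g_t(v)=g(v-t)+t'$. (3) If $s,t$ lie in the same open grid interval, the map $v+s\mapsto v+t$, for $v\in\frac1N\Z$, extends to an element of $G$. For $t>M$ all clock values are $\infty$.
\end{proof}

\begin{lemma}\label{lem:rounds}
We have $\alpha\not\sim\beta$ if and only if Attacker wins within $n$ rounds for some $n$. For rational configurations, the $n$-round game is solvable in time elementary in $n$ and the input size.
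\end{lemma}

\begin{proof}
A configuration has finitely many steps, so the pairs on which Defender survives $n$ rounds for every $n$ form a bisimulation. By Lemma~\ref{lem:sym}(1,2), the winner of the $n$-round game depends only on the orbit of the pair. By (3), each round has finitely many relevant delays, and these at most double the common denominator. Exhaustive search gives the bound.
\end{proof}

\subsection{Well-quasi-orders}
A sequence of words is \emph{bad} if no word is a scattered subword of a later one. We use the length function theorem of Schmitz and Schnoebelen \cite[Section~5]{SS}. Let $f(x)=x^2+1$ and $h(x)=xf(x)$. A bad sequence $w_0,w_1,\dots$ over $p\ge2$ letters with $|w_i|<f^i(n)$ has length at most
\[
\ell(p,n)=h_{\omega^{\omega^{p-1}}}\bigl((p-1)n\bigr),
\]
where $(h_\xi)_\xi$ is the length hierarchy based on $h$. If $p$ and $n$ are elementary in the input size, a problem solvable in time elementary in $\ell(p,n)$ belongs to $\HAck$ \cite[Section~4]{Schmitz}.

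\section{Additive invariants and timed bisimilarity}\label{sec:inv}

In this section the network is arbitrary. We show that any failure of bisimilarity is witnessed by a quantity computed thread by thread.

A \emph{measure} is a monoid homomorphism $d\colon\Conf\to(\N\cup\{\infty\},+,0)$. It \emph{separates} $\alpha$ and $\beta$ if $d(\alpha)\ne d(\beta)$. For an event $e=(\theta,a,\beta)$ with $d(\theta)<\infty$, put
\[
\partial d(e)=d(\beta)-d(\theta)\in\Z\cup\{\infty\}.
\]
If $e$ induces $\alpha\to\alpha'$ and $d(\alpha)$ is finite, then $d(\alpha')=d(\alpha)+\partial d(e)$.

\subsection{Operations on measures}
We use three operations.
\begin{itemize}
\item \emph{Delay.} For $t\ge0$, put $d^t(\alpha)=d(\alpha\oplus t)$.
\item \emph{Saturation.} For an integer $N\ge1$, put
\[
S_Nd(\alpha)=\min\{Nj+d(\alpha')\mid\alpha\text{ reaches }\alpha'\text{ in }j\text{ steps}\}.
\]
\item \emph{Test.} Let $E$ be a finite set of measures, $a$ a label and $\lambda\colon E\to\Z\cup\{\infty\}$. Put $T_{E,a,\lambda}(\alpha)=\infty$ if some $c\in E$ is infinite on $\alpha$, or if a thread of $\alpha$ is the source of an $a$-event $e$ with $\partial c(e)=\lambda(c)$ for all $c\in E$. Otherwise put $T_{E,a,\lambda}(\alpha)=0$.
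\end{itemize}
Delays are clearly measures. So are tests, since a test is infinite on a configuration exactly when it is infinite on one of its threads.

In the untimed theory of \cite{Jancar}, an infinite distance stays infinite after every step. This fails for delayed measures, because a step may remove a thread that would have had infinite value later. Saturation restores the property.

\begin{lemma}\label{lem:sat}
For every measure $d$, the function $S_Nd$ is a measure. Moreover:
\begin{enumerate}
\item If $\alpha\to\alpha'$ and $S_Nd(\alpha')$ is finite, then $S_Nd(\alpha)$ is finite.
\item If $d$ separates $\alpha$ and $\beta$, then so does $S_Nd$ for large $N$.
\item There is $\kappa\ge1$, depending only on the network and elementary in its size, such that every finite value $S_Nd(\alpha)$ is attained with $j\le\kappa|\alpha|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The step sequences from $\alpha+\beta$ are the interleavings of those from $\alpha$ and from $\beta$. This gives additivity. For (1), note that $S_Nd(\alpha)\le N+S_Nd(\alpha')$. For (2), suppose that $d(\alpha)<d(\beta)$ and take $N>d(\alpha)$. Then
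\[
S_Nd(\alpha)\le d(\alpha)<\min(N,d(\beta))\le S_Nd(\beta).
\]

For (3), view a step sequence as a derivation forest, with one tree for each thread of $\alpha$. In an optimal forest no thread repeats along a branch: replacing the upper subtree by the lower one would save at least $N$. Every clock value in a tree is a value of its root or an integer at most $M$. A branch therefore has at most $H=|\mathcal X|(k+M+1)^k$ nodes, and $\kappa=(m+1)^H$ suffices.
\end{proof}

\subsection{The characterisation}
Let $\D_0$ consist of the zero measure. Let $\D_{n+1}$ consist of $\D_n$ and all measures obtained from members of $\D_n$ by one operation. Each $\D_n$ is closed under $d\mapsto d\circ g$ for $g\in G$. Indeed, saturations and tests commute with this map, and $d^{t'}\circ g=(d\circ g_t)^t$ by Lemma~\ref{lem:sym}(2).

The \emph{rank} of $(\alpha,\beta)$ is the least $n$ such that a member of $\D_n$ separates $\alpha$ and $\beta$. It is infinite if there is no such $n$.

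\begin{lemma}\label{lem:descent}
From a pair $(\alpha,\beta)$ of finite rank, Attacker can win or reach a pair of smaller rank, using one delay or at most $\kappa(|\alpha|+|\beta|)$ steps.
\end{lemma}

\begin{proof}
Let $n\ge1$ be the rank, and let $d\in\D_n$ satisfy, say, $d(\alpha)<d(\beta)$. Then $d$ arises by one operation from $\D_{n-1}$.

If $d=c^t$, Attacker delays by $t$, and $c$ separates the resulting pair.

If $d=S_Nc$, Attacker plays an optimal sequence of $j\le\kappa|\alpha|$ steps from $\alpha$ to $\alpha'$. If Defender answers all of them and reaches $\beta'$, then
\[
Nj+c(\beta')\ge d(\beta)>d(\alpha)=Nj+c(\alpha').
\]
So $c$ separates $\alpha'$ and $\beta'$.

If $d=T_{E,a,\lambda}$, then $d(\alpha)=0$ and $d(\beta)=\infty$. Every $c\in E$ is finite on $\alpha$, and $c(\beta)=c(\alpha)$ by minimality of $n$. Hence $\beta$ has an $a$-step changing each $c$ by $\lambda(c)$, and Attacker plays it. As $\alpha$ has no such step, every answer leads to a pair separated by a member of $E$.
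\end{proof}

\begin{theorem}\label{thm:char}
Two configurations are timed bisimilar if and only if their rank is infinite.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:descent}, Attacker wins from every pair of finite rank. Conversely, we show that the pairs of infinite rank form a bisimulation. They are closed under delays, because $\bigcup_n\D_n$ is.

Let $(\alpha,\beta)$ have infinite rank, and let an event $e$ induce $\alpha\st a\alpha'$. List the finitely many steps $\beta\st a\beta_i$, with their events $e_i$. Suppose that every $(\alpha',\beta_i)$ has finite rank. By Lemma~\ref{lem:sat}(2), this pair is separated by a saturation $c_i\in\bigcup_n\D_n$.

One of $c_i(\alpha')$ and $c_i(\beta_i)$ is finite. By Lemma~\ref{lem:sat}(1), the common value $c_i(\alpha)=c_i(\beta)$ is finite, and therefore $\partial c_i(e)\ne\partial c_i(e_i)$. Let $E$ be the set of all $c_i$ and put $\lambda(c)=\partial c(e)$. Then $T_{E,a,\lambda}$ is infinite on $\alpha$ and zero on $\beta$. It belongs to some $\D_n$, which is a contradiction.
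\end{proof}

\section{Deciding timed bisimilarity}\label{sec:upper}

\subsection{Quiescent networks}
Assume that the network is quiescent. Finite-valued measures then suffice, and they can be computed by refining an equivalence on events.

Let $Q$ be a set of sources of events. Write $\dist_Q(\alpha)$ for the least number of steps leading from $\alpha$ to a configuration with no thread in $Q$. This is $S_1$ applied to the measure that is $\infty$ on $Q$ and $0$ on other threads. It is finite by quiescence.

Let $e_1\approx_0e_2$ mean that $e_1$ and $e_2$ have the same label. Given $\approx_n$, define
\begin{align*}
Q_n(e)&=\{\text{sources of events }e'\approx_ne\},\\
F_n&=\{(\dist_{Q_n(e)})^t\mid e\text{ an event},\ t\ge0\},\\
e_1\approx_{n+1}e_2&\iff e_1\approx_ne_2\text{ and }\partial d(e_1)=\partial d(e_2)\text{ for all }d\in F_n.
\end{align*}

\begin{lemma}\label{lem:stable}
If $\approx_{n+1}$ equals $\approx_n$, then $\alpha\sim\beta$ if and only if no member of $F_n$ separates $\alpha$ and $\beta$.
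\end{lemma}

\begin{proof}
We first show by induction on $i$ that members of $F_i$ are constant on $\sim$-classes. Let $e$ have label $a$. A configuration $\alpha$ has a thread in $Q_i(e)$ exactly when it has a step $\alpha\st a\alpha'$ with
\[
d(\alpha')-d(\alpha)=\partial d(e)\quad\text{for all }d\in F_0\cup\dots\cup F_{i-1}.
\]
By the induction hypothesis, this property is invariant under $\sim$. Hence so is the number of steps needed to falsify it, which is $\dist_{Q_i(e)}$. Its delays are invariant because $\sim$ is closed under delays.

Conversely, agreement on $F_n$ is closed under delays. Suppose that $\alpha,\beta$ agree on $F_n$ and that $e$ induces $\alpha\st a\alpha'$. Then $\dist_{Q_n(e)}(\beta)=\dist_{Q_n(e)}(\alpha)>0$, so some $e'\approx_ne$ induces a step $\beta\st a\beta'$. Since $e'\approx_{n+1}e$, the configurations $\alpha'$ and $\beta'$ agree on $F_n$.
\end{proof}

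\begin{theorem}\label{thm:exptime}
For quiescent networks, timed bisimilarity is decidable in time $(sM)^{O(k)}$, where $s$ is the input size.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sym} and induction, $\approx_n$ is $G$-invariant and $F_n$ is closed under $d\mapsto d\circ g$. A pair of events involves at most $2k$ positive phases, and renumbering these moves it to the $(2k+1)$-grid. So $\approx_n$ is represented by a table with $(sM)^{O(k)}$ entries, and it stabilises within that many refinements.

For $e_i=(\theta_i,a,\beta_i)$, the equality $\partial d(e_1)=\partial d(e_2)$ says that $d$ does not separate $\beta_1+\theta_2$ and $\beta_2+\theta_1$. Thus both the refinement and the final test of Lemma~\ref{lem:stable} reduce to one task. Given the table of $\approx_n$ and configurations $u,v$ of polynomial size, decide whether some $(\dist_{Q_n(e)})^t$ separates them.

Let $p$ be the number of positive phases in $u+v$. By symmetry, assume that $u,v$ lie on the $(p+1)$-grid. By Lemma~\ref{lem:sym}(3), it suffices to consider $t\le M+1$ on the $2(p+1)$-grid. The event $e$ has at most $k$ positive phases. An element of $G$ fixing the latter grid therefore moves $e$ to the $N$-grid, where $N=2(p+1)(k+1)$. This leaves $(sM)^{O(k)}$ choices of $t$ and $e$.

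There are $W=(sM)^{O(k)}$ threads on the $N$-grid, and their children lie on it too. The table determines which of them belong to $Q=Q_n(e)$. We have $\dist_Q(\theta)=0$ for $\theta\notin Q$, and
\[
\dist_Q(\theta)=1+\min\{\dist_Q(\beta)\mid(\theta,a,\beta)\text{ is an event}\}\qquad(\theta\in Q).
\]
As in Lemma~\ref{lem:sat}(3), optimal trees have depth at most $W$. So $W$ iterations of these equations, starting from $\infty$ on $Q$, compute $\dist_Q$. The finite numbers involved are at most $(m+1)^W$ and have $O(W\log(m+1))$ bits. The bound follows.
\end{proof}

For fixed $k$ and unary constants the running time is polynomial. This extends the polynomial bound for normed untimed BPP \cite{HJM}. The following lower bound is routine and is proved in the appendix.

\begin{proposition}\label{prop:exphard}
Timed bisimilarity is \textup{EXPTIME}-hard for quiescent networks with two clocks.
\end{proposition}

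\subsection{One-clock networks}\label{sec:oneclock}
Now let $k=1$, with no assumption of quiescence. The \emph{sort} of a thread $(X,v)$ is $(X,\lfloor v\rfloor)$, where $\lfloor\infty\rfloor=\infty$. There are finitely many sorts, and a thread is determined by its sort and phase. Order threads first by phase and then by a fixed order on sorts. The group $G$ preserves this order.

The \emph{leading thread} of a non-zero rational combination of threads is the largest thread with a non-zero coefficient. By Gaussian elimination, the vectors of a finite-dimensional space have exactly as many distinct leading threads as the dimension of the space.

\begin{theorem}\label{thm:hack}
For one-clock networks, timed bisimilarity is in $\HAck$.
\end{theorem}

\begin{proof}
Suppose that $\alpha_0\not\sim\beta_0$. By Theorem~\ref{thm:char}, Attacker can apply Lemma~\ref{lem:descent} repeatedly. Against any play of Defender, this gives pairs $(\alpha_i,\beta_i)$ of finite ranks $n_0>n_1>\cdots$ with
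\[
|\alpha_i|+|\beta_i|\le(1+2m\kappa)^i\,(|\alpha_0|+|\beta_0|).
\]
We bound the length of this sequence by turning it into a bad sequence of words.

Choose $d_i\in\D_{n_i}$ separating the $i$th pair, and name the sides so that $d_i(\alpha_i)<d_i(\beta_i)$. We define a finite set $\Gamma_i$ of threads and a thread $\theta_i$, in one of two ways.

\emph{Type I: $d_i(\beta_i)=\infty$.} Let $\Gamma_i$ be the set of threads of $\alpha_i$. Let $\theta_i$ be a thread of $\beta_i$ with $d_i(\theta_i)=\infty$.

\emph{Type II: $d_i(\beta_i)<\infty$.} Let $\Gamma_i$ be the set of threads of $\alpha_i+\beta_i$. A measure that is finite on $\Gamma_i$ defines a linear form on $\Q^{\Gamma_i}$. Let $V_i$ be the common kernel of the forms arising in this way from $\D_{n_i}$, and let $W_i\supseteq V_i$ be that of the forms arising from $\D_{n_i-1}$. Then $\alpha_i-\beta_i\in W_i\setminus V_i$, so $\dim W_i>\dim V_i$. Choose $\theta_i$ to be the leading thread of some vector of $W_i$ and of no vector of $V_i$.

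We claim that there are no indices $j<i$ of the same type and $g\in G$ such that
\begin{equation}\label{eq:embed}
g\Gamma_j\subseteq\Gamma_i\qquad\text{and}\qquad g\theta_j=\theta_i.
\end{equation}
Suppose that there are, and note that $d\circ g\in\D_{n_j-1}$ for every $d\in\D_{n_i}$. In type I, the measure $d_i\circ g$ is finite on $\alpha_j$ and infinite on $\beta_j$. This contradicts the definition of $n_j$. In type II, take $w\in W_j$ with leading thread $\theta_j$. If $d\in\D_{n_i}$ is finite on $\Gamma_i$, then $d\circ g$ is finite on $\Gamma_j$, and so $d(gw)=0$. Thus $gw\in V_i$ has leading thread $\theta_i$, again a contradiction.

Now form a word $w_i$ with one letter for phase $0$ and one for each positive phase of $\Gamma_i\cup\{\theta_i\}$, in increasing order. The letter for a phase records the type of $i$, whether the phase is $0$, the sorts of the threads of $\Gamma_i$ with that phase, and the sort of $\theta_i$ if it has that phase. An embedding of $w_j$ into $w_i$ as a scattered subword extends to some $g$ satisfying \eqref{eq:embed}. So $w_0,w_1,\dots$ is bad.

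The alphabet has elementary size $p$, and $|w_i|\le|\alpha_i|+|\beta_i|+1<f^i(n)$ for $n=|\alpha_0|+|\beta_0|+2m\kappa+2$. Hence the sequence has length at most $\ell(p,n)$. Attacker therefore wins within a number of rounds elementary in $\ell(p,n)$, and Lemma~\ref{lem:rounds} gives the result.
\end{proof}

\section{Lower bounds across the spectrum}\label{sec:lower}

\subsection{Timed bisimulation}
One construction gives the lower bounds for both one and two clocks.

A \emph{queue automaton} is a finite directed graph with an initial and a final vertex. Its edges are \emph{writes} $!b$ or \emph{reads} $?b$ of messages $b$. A path from the initial to the final vertex is \emph{gainy} if there is a strictly increasing map $h$ sending the position of each write to the position of a later read of the same message. It is \emph{exact} if $h$ can also be chosen to reach every read.

Existence of an exact path is $\Sigma^0_1$-complete, since queue automata simulate Turing machines. Reversing the edges and exchanging reads with writes turns gainy paths into runs of a lossy channel system that start and end with an empty channel. So existence of a gainy path is $\HAck$-hard \cite{CS,Schmitz}.

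\subsubsection*{Schedules}
The \emph{moves} are the edges together with $\lab{start}$ and $\lab{end}$. Write $\mu\rhd\nu$ if $\nu$ may follow $\mu$, where $\lab{start}$ enters the initial vertex and $\lab{end}$ leaves the final one. A \emph{schedule} is a sequence $(\mu_0,t_0),\dots,(\mu_i,t_i)$ with $\mu_0=\lab{start}$, $t_0=0$, $\mu_l\rhd\mu_{l+1}$ and $0<t_{l+1}-t_l\le1$. The gap before $\lab{end}$ must be exactly $1$. A schedule is \emph{complete} if it finishes with $\lab{end}$. There are three kinds of \emph{error at $l$}:
\begin{enumerate}
\item[(E1)] $l<i$, and $t_l<t_j+1<t_{l+1}$ for some write $\mu_j$;
\item[(E2)] $t_l=t_j+1$, where $\mu_j$ writes $b$ and $\mu_l$ does not read $b$;
\item[(E3)] $\mu_l$ is a read, and $t_l-1$ is not the time of a write.
\end{enumerate}

\begin{lemma}\label{lem:schedule}
There is a gainy path if and only if some complete schedule avoids \textup{(E1)} and \textup{(E2)}. There is an exact path if and only if some complete schedule avoids all three errors.
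\end{lemma}

\begin{proof}
In a complete schedule, $t_j+1$ is at most the last time for every write $\mu_j$. Without (E1) it equals some $t_{h(j)}$, and without (E2) the move $\mu_{h(j)}$ reads the same message. The map $h$ is strictly increasing. Without (E3) it reaches every read.

Conversely, take a path and its map $h$. We choose times in order, maintaining $t_j+1>t_i$ for every \emph{pending} write, that is, whenever $j\le i<h(j)$. If $i+1=h(j)$, then $j$ is the earliest pending write, and we put $t_{i+1}=t_j+1$. Otherwise we choose $t_{i+1}\in(t_i,t_i+1)$ smaller than $t_j+1$ for all pending $j$. Finally we append $\lab{end}$. Since $t_{h(j)}=t_j+1$ for all writes, the schedule avoids (E1) and (E2). It avoids (E3) if $h$ reaches every read.
\end{proof}

\subsubsection*{The network}
In the \emph{one-clock version}, only (E1) and (E2) count as errors, and $z_\mu$ denotes the unique clock for every move $\mu$. In the \emph{two-clock version}, all three errors count. There we first duplicate the moves other than $\lab{start}$ according to the parity of their position. We can then assign a clock $z_\mu$ to each move so that $\mu\rhd\nu$ implies $z_\mu\ne z_\nu$. The other clock is written $\bar z_\mu$.

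The nonterminals are \emph{controls} $C_\mu,C'_\mu$, \emph{helpers} $H_\mu$, \emph{logs} $L_\mu$, \emph{witnesses} $W_\mu$, and $D$. By convention $C'_{\lab{end}}$ is the empty configuration. For $\mu\rhd\nu$, let $\varphi_{\mu\nu}$ be $z_\mu=1$ if $\nu$ is $\lab{end}$, and $0<z_\mu\le1$ otherwise. With $K$ ranging over $C$ and $C'$, the rules are:
\begin{align}
K_\mu&\st{\nu,\ \varphi_{\mu\nu}}(K_\nu+H_\nu+L_\nu)[z_\nu:=0]&&\mu\rhd\nu,\tag{R1}\\
H_\mu&\st{\nu}(H_\mu+K_\nu+H_\nu+L_\nu)[z_\nu:=0]&&\mu\rhd\nu,\tag{R2}\\
K_\mu&\st{\lab c_\mu,\ z_\mu=1}D,\tag{R3}\\
L_\nu&\st{\lab c_\mu,\ z_\nu<2}L_\nu+W_\nu&&\nu\text{ a write, }\mu\text{ any move},\tag{R4}\\
L_\nu&\st{\lab c_\mu,\ z_\nu=2}L_\nu+D&&\nu\text{ writes }b,\ \mu\text{ does not read }b,\tag{R5}
\end{align}
together with the loops
\[
D\st{\lab f}D,\qquad L_\nu\st{\lab f,\ z_\nu<1}L_\nu,\qquad W_\nu\st{\lab f,\ z_\nu>2}W_\nu.
\]
The two-clock version also has, for every read $\mu$ and every move $\nu$, the rules
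\begin{equation}
L_\nu\st{\lab c_\mu,\ \psi}L_\nu+D.\tag{R6}
\end{equation}
Here $\psi$ may be $z_\nu<2\wedge\bar z_\nu>2$. If $\nu$ is not a write, $\psi$ may also be $z_\nu=2$. If $\nu=\lab{start}$, it may also be $z_\nu<2$.

The clocks of $D$ are irrelevant. So is the clock that (R2) resets in $H_\mu$, since helpers have no guards. We identify threads that differ only in these values. Helpers, logs, witnesses and $D$ are then \emph{permanent}: each of their events reproduces its source.

For a schedule $(\mu_0,t_0),\dots,(\mu_i,t_i)$, let $\Lambda_i=\sum_{j\le i}(H_{\mu_j}+L_{\mu_j})$, considered at any time $t\ge t_i$. In the $j$th summand $z_{\mu_j}$ has value $t-t_j$. In the two-clock version $\bar z_{\mu_j}$ has value $t-t_{j-1}$, where $t_{-1}=0$. These are the values produced by playing the schedule with (R1) from time $0$. We write $K_j$ for the control $K_{\mu_j}$ with the same values. Inspection of the guards gives the following.
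\begin{itemize}
\item[($*$)] Let $l\le i$ and $t_l+1\ge t_i$. At time $t_l+1$, the configuration $\Lambda_i$ has a $\lab c_{\mu_l}$-step creating $D$ if and only if there is an error at $l$ of a kind other than (E1). Its other $\lab c_{\mu_l}$-steps use (R4), one for each write $\mu_j$ with $t_j+1>t_l$.
\end{itemize}
Indeed, (R5) expresses (E2). The three guards of (R6) say that $t_l-1$ lies strictly between consecutive times, is the time of a move other than a write, or is negative. Together they express (E3).

The next lemma says that an error makes the corresponding control invisible.

\begin{lemma}\label{lem:absorb}
Suppose that a schedule ending at $i$ has an error at $l\le i$. At any time $t\ge t_i$, if $\Gamma$ contains $\Lambda_i$, then $K_l+\Gamma\sim\Gamma$ for $K\in\{C,C'\}$.
\end{lemma}

\begin{proof}
Defender copies all steps of threads of $\Gamma$. By permanence, these steps and all delays preserve the hypothesis. An (R1)-step of $K_l$ is answered by the helper of the $l$th summand, which creates the same children. The two sides are then equal.

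It remains to answer (R3), which happens at time $t_l+1$. For an error other than (E1), Defender creates $D$ by ($*$), and the two sides are equal.

For (E1), let $\mu_j$ be a write with $t_l<t_j+1<t_{l+1}$. Defender applies (R4) to the $j$th log, reaching the pair $(D+\Gamma,\,W_{\mu_j}+\Gamma)$. The witness has an $\lab f$-loop at all times after $t_j+2$. The $(l+1)$st log has one at all times before $t_{l+1}+1$. As $t_j+2<t_{l+1}+1$, both sides always have an $\lab f$-loop. Since $D$ and the witness have no other steps, the pair is bisimilar.
\end{proof}

\begin{proposition}\label{prop:reduction}
At time $0$, we have $C_0+\Lambda_0\not\sim C'_0+\Lambda_0$ if and only if there is a complete schedule without errors.
\end{proposition}

\begin{proof}
Suppose that there is no such schedule. Defender maintains a pair $(C_i+\Gamma,\,C'_i+\Gamma)$, where the schedule up to $i$ has no errors and $\Gamma$ contains $\Lambda_i$. In particular $\mu_i\ne\lab{end}$. Steps of $\Gamma$ are copied. A control's use of (R3) is answered by the other control, which makes the sides equal. A control's use of (R1) extends the schedule, and there are three cases.
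\begin{itemize}
\item If the extension has no errors, Defender moves the other control and maintains the invariant.
\item If it has an error at $i+1$, Defender again moves the other control. By Lemma~\ref{lem:absorb}, both sides are bisimilar to their common part.
\item Otherwise it has an error (E1) at $i$. Defender uses the $i$th helper to create the same children as Attacker. The sides now differ only by one old control, so they are bisimilar by Lemma~\ref{lem:absorb}.
\end{itemize}

Conversely, take a complete schedule without errors, ending at $n$. Attacker plays it with the left control.

Suppose that Defender first uses a helper in answer to $\mu_{l+1}$. The left side is then $C_{l+1}+\Lambda_{l+1}$, while the right side still contains $C'_l$. Attacker waits until $t_l+1$ and applies (R3) to $C'_l$. The left control has age less than $1$ and cannot answer. By ($*$), Defender must apply (R4) for a write $\mu_j$ with $t_j+1>t_l$. As there is no error (E1), we have $t_j+1\ge t_{l+1}$. Attacker waits until $t_{l+1}+1$ and plays the $\lab f$-loop of $D$. On the left every log has age at least $1$, and the clock tested by the witness is at most $2$. Defender loses.

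If Defender always uses the right control, the play reaches $(C_n+\Lambda_n,\,\Lambda_n)$. Attacker applies (R3) at time $t_n+1$. Every write satisfies $t_j+1\le t_n$, so by ($*$) there is no answer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:exptime} with Proposition~\ref{prop:exphard}. The upper bounds in (2) and (3) are Theorem~\ref{thm:hack} and Lemma~\ref{lem:rounds}. The lower bounds follow from Lemma~\ref{lem:schedule} and Proposition~\ref{prop:reduction}, using that $\HAck$ is closed under complement.
\end{proof}

\subsection{Abstraction over time}
If Defender may choose a different delay, the two sides can observe different groups of threads. This allows the sizes of the groups to be compared.

\begin{theorem}\label{thm:abstract}
Strong time-abstract bisimilarity is undecidable for one-clock networks.
\end{theorem}

\begin{proof}
Consider finite graphs acting on counters $n_1,\dots,n_p$, initially zero. Each edge either increments a counter or tests $n_i<n_j$ for some $i>j$. It is undecidable whether a run leads from the initial vertex $q_0$ to a given final vertex different from $q_0$. To see this, let $I$ and $J$ count the increments and decrements of a Minsky counter. It is positive when $J<I$ and zero when $I<J+1$. Keep copies of $I$ and $J+1$ at low indices, and copies of $J$ and $I$ at high indices.

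The network has \emph{tokens} $A_i$ and nonterminals $Z,U$ with the rules
\begin{gather*}
A_i\st{\lab{tok},\ 4i\le x<4i+1}0,\qquad Z\st{\lab{early},\ x<1}Z,\qquad Z\st{\lab{late},\ x\ge1}Z,\\
U\st{\lab{on},\ x\le1}U,\qquad U\st{a,\ x>1}U\quad\text{for every label }a\notin\{\lab{on},\lab{early}\}.
\end{gather*}
For an edge $\eta\colon q\to q'$, let $T_\eta$ be $A_i$ if $\eta$ increments $n_i$, and $0$ otherwise. There are four kinds of control. All their rules reset the clock of every child.
\begin{itemize}
\item For each $\eta\colon q\to q'$, the control $C'_q$ has rules $\st{\eta,\ x>0}K+T_\eta$ with $K=C'_{q'}$ and $K=C^*_{q'}$. If $\eta$ tests $n_i<n_j$, it also has this rule with $K=C^{ij}_{q'}$. For all $i>j$, it has the rule $\st{\lab{cmp}_{ij},\ 4i\le x\le4i+1}U$.
\item $C_q$ has the rules of $C'_q$, and also $\st{\eta,\ x>0}C_{q'}+T_\eta$ for each $\eta\colon q\to q'$. If $q$ is final, it has $\st{\lab{halt}}0$.
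\item $C^*_q$ has the rules of $C_q$, and also $\st{\lab{late},\ x=0}C^*_q$.
\item $C^{ij}_q$ has the rules of $C_q$, and also $\st{\lab{cmp}_{ij},\ x=4j}U$.
\end{itemize}
We compare $C_{q_0}+Z$ with $C'_{q_0}+Z$, all clocks being zero.

Suppose that a run reaches the final vertex. Attacker plays it on the left through the controls $C_q$, in total time less than $1$. Defender must also stay below time $1$, or lose to $\lab{early}$. If Defender chooses $C^*_q$, Attacker plays $\lab{late}$ and then $\lab{early}$ on the right without delay, and wins. If Defender chooses $C^{ij}_q$, then $n_i<n_j$. Attacker plays $\lab{cmp}_{ij}$ on the right at $x=4j$, followed at once by $n_j$ steps $\lab{tok}$ and by $\lab{on}$. On the left, only tokens $A_i$ are enabled while $U$ has age at most $1$, so Defender cannot follow. If Defender always chooses $C'_q$, Attacker wins with $\lab{halt}$.

Suppose that no run reaches the final vertex. From a pair $(C_q+\Gamma,C'_q+\Gamma)$, Defender copies each transition whenever possible. Copying a control rule makes the sides equal. We maintain that $q$ is not final, so the only transitions that cannot be copied lead from $C_q$ to $C_{q'}+T_\eta$.

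If $Z$ has age at least $1$ at that moment, Defender chooses $C^*_{q'}$. Its extra loop is matched by $Z$, so Defender wins. Otherwise no token has been consumed, and the tokens have distinct ages in $[0,1)$. If $\eta$ continues the run correctly, Defender chooses $C'_{q'}$, and $q'$ is not final.

In the remaining case, $\eta$ tests $n_i<n_j$ although $n_i\ge n_j$. Defender chooses $C^{ij}_{q'}$ and copies until Attacker uses its extra rule at $x=4j$. Let $n\le n_j$ tokens $A_j$ remain. Since $i>j$, no token $A_i$ has yet been enabled. Defender answers at a value $x\in[4i,4i+1]$ where exactly $n$ tokens $A_i$ are still enabled.

Both sides are now at \emph{stage $n$}, meaning the following. There is no control, $Z$ has age at least $1$, and $U$ has age at most $1$. Exactly $n$ tokens are enabled. They expire at distinct moments no later than age $1$ of $U$, and no other token becomes enabled by then. Transitions from stage $n$ that keep the age of $U$ at most $1$ reach exactly the stages $n'\le n$ with label $\lab{on}$ or $\lab{late}$, and the stages $n'<n$ with label $\lab{tok}$. The labels other than $\lab{on}$ and $\lab{early}$, and only those, also lead to configurations where $U$ is older than $1$. Such configurations offer exactly these labels forever, so they are all time-abstract bisimilar. Hence configurations at equal stages are time-abstract bisimilar.
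\end{proof}

\subsection{Spectrum of equivalences}

\begin{corollary}
For two-clock networks, all eight equivalences of the spectrum are undecidable. For one-clock networks, both time-abstract bisimilarities and all four language equivalences are undecidable.
\end{corollary}

\begin{proof}
Our reductions do not use $\tau$, so they apply to the weak bisimilarities as well. A network without guards or silent steps is a labelled BPP, and its four language equivalences coincide with trace equivalence. This is undecidable by Hirshfeld's theorem \cite{Hir93}.
\end{proof}

\section{Beyond non-deterministic networks}\label{sec:beyond}

The proof of Theorem~\ref{thm:hack} relies on threads acting independently. We now show that, for decidability alone, it is enough that parallel composition respects behaviour. Throughout, $\Conf$ is the monoid of one-clock configurations for given $\mathcal X$ and $M$.

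\subsection{Model}
Let $B$ be a finitary endofunctor on sets. Assume that it is \emph{effective}: for finite $F$, elements of $BF$ have finite codes with decidable equality, and the action of $B$ on maps of finite sets is computable.

\begin{definition}
A \emph{one-clock $B$-network} consists of a coalgebra $c\colon\Conf\to B\Conf$ and a set $\Urg$ of \emph{urgent} configurations, subject to the following conditions.
\begin{enumerate}
\item[(N1)] For $g\in G$, we have $c\circ g=Bg\circ c$ and $g\,\Urg=\Urg$.
\item[(N2)] For rational $\alpha$, membership in $\Urg$ is decidable, and $c(\alpha)$ is computable as an element of $BF$ for a finite non-empty set $F$ of rational configurations.
\item[(N3)] Let $\pi$ be the quotient map of a monoid congruence. If $\pi\alpha=\pi\beta$ and $B\pi(c\alpha)=B\pi(c\beta)$, then $B\pi(c(\alpha+\gamma))=B\pi(c(\beta+\gamma))$ for all $\gamma$.
\item[(N4)] Urgency of $\alpha$ depends only on the image of $c(\alpha)$ in $B1$. If $\alpha$ is urgent, so is every $\alpha+\gamma$.
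\end{enumerate}
\end{definition}

A configuration $\alpha$ \emph{admits} the delay $t$ if $\alpha\oplus s\notin\Urg$ for all $0\le s<t$. Let $\equiv$ be an equivalence with quotient map $\pi$. A pair $(\alpha,\beta)$ is \emph{consistent with $\equiv$} if $B\pi(c\alpha)=B\pi(c\beta)$, both sides admit the same delays, and $\alpha\oplus t\equiv\beta\oplus t$ for each such delay. The consistent pairs form an equivalence $\Phi(\equiv)$, and $\Phi$ is monotone. A \emph{timed bisimulation} is an equivalence contained in its image under $\Phi$, and $\sim$ is the greatest one. Without urgency this is kernel bisimilarity, as used in \cite{BP}.

\subsection{Behavioural equivalences}

\begin{lemma}\label{lem:upto}
If every pair of a relation $R$ is consistent with the congruence $\equiv$ generated by $R$, then $\equiv$ is a timed bisimulation. In particular, $\sim$ is a congruence.
\end{lemma}

\begin{proof}
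As an equivalence, $\equiv$ is generated by the pairs $(\alpha+\gamma,\beta+\gamma)$ with $\alpha\mathrel R\beta$. It suffices to show that these are consistent. By (N3), $B\pi\circ c$ agrees on each of them, so it is constant on $\equiv$-classes. By (N4), $\Urg$ is then a union of classes.

Suppose that $\alpha+\gamma$ admits $t$. By (N4) so does $\alpha$, and hence $\alpha\oplus s\equiv\beta\oplus s$ for all $s\le t$. Thus $(\alpha+\gamma)\oplus s\equiv(\beta+\gamma)\oplus s$ for all $s\le t$, which also shows that $\beta+\gamma$ admits $t$. The converse is symmetric.
\end{proof}

Write $\equiv_R$ for the congruence generated by the orbits of the pairs in $R$.

\begin{lemma}\label{lem:basis}
Every $G$-invariant congruence $\equiv$ equals $\equiv_R$ for a finite set $R$ of rational pairs.
\end{lemma}

\begin{proof}
Put $\alpha>\beta$ if the leading thread of $\alpha-\beta$ has a positive coefficient. This total order is compatible with addition and with $G$. On configurations whose phases lie in a fixed finite set, it is a lexicographic order on some $\N^r$, and hence a well-order.

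Consider the pairs $\alpha\equiv\beta$ with $\alpha>\beta$. For each phase, record the multiplicities in $\alpha$ of all sorts, as a vector. Encode the pair by the vector for phase $0$, together with the word of vectors for the positive phases of $\alpha+\beta$. By Dickson's and Higman's lemmas, there is a finite set $R$ of these pairs such that the code of each of the others dominates the code of a member of $R$. By symmetry we may take $R$ rational.

Let $\alpha'\equiv\beta'$ with $\alpha'>\beta'$. Domination gives $(\alpha,\beta)\in R$, $g\in G$ and $\gamma$ such that $\alpha'=g\alpha+\gamma$ and every positive phase of $g\beta$ occurs in $\alpha'+\beta'$. Put $\alpha''=g\beta+\gamma$. Then $\alpha'\equiv_R\alpha''\equiv\beta'$, and both $\alpha''$ and $\beta'$ are smaller than $\alpha'$. No new positive phase has appeared, so well-founded induction on the larger component gives $\alpha'\equiv_R\beta'$.
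\end{proof}

\begin{theorem}\label{thm:general}
For every effective finitary functor $B$, timed bisimilarity of rational configurations of one-clock $B$-networks is decidable.
\end{theorem}

\begin{proof}
We give one semi-decision procedure for each answer. Let $\equiv$ be a $G$-invariant equivalence. By (N1) and Lemma~\ref{lem:sym}(2), $\Phi(\equiv)$ is also $G$-invariant.

For a rational pair $(\alpha,\beta)$, consistency with $\equiv$ is a computable monotone Boolean combination of finitely many statements $u\equiv v$ with $u,v$ rational. For the condition on $c$, choose a finite non-empty $F$ with $c\alpha,c\beta\in BF$. Set functors preserve injections with non-empty domain, so the condition says that $c\alpha$ and $c\beta$ have equal images in $B(F/{\equiv})$. For the conditions on delays, Lemma~\ref{lem:sym}(3) partitions $[0,\infty)$ into finitely many points and open intervals on which the orbit of the delayed pair is constant. The admitted delays of each side form a computable union of these parts, and one rational delay from each part suffices.

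Let $\sim_0$ be the full relation and put ${\sim_{n+1}}=\Phi(\sim_n)$. These equivalences decrease, contain $\sim$, are $G$-invariant, and are decidable on rational pairs. They stabilise on every finite set. Since $B$ is finitary, their intersection is therefore a timed bisimulation, and equals $\sim$. So $\sim$ is $G$-invariant and non-bisimilarity is semi-decidable.

For a finite rational $R$, the relation $\equiv_R$ is recursively enumerable on rational pairs. Indeed, a derivation involves finitely many phases, and an element of $G$ fixing its endpoints makes them all rational. Hence consistency with $\equiv_R$ is also recursively enumerable. Search for a finite rational $R$ such that $\alpha\equiv_R\beta$ and every pair of $R$ is consistent with $\equiv_R$. If one exists, then all pairs in the orbits of $R$ are consistent, and $\alpha\sim\beta$ by Lemma~\ref{lem:upto}. If $\alpha\sim\beta$, Lemma~\ref{lem:basis} applied to $\sim$ provides one.
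\end{proof}

\subsection{Examples}
Each system below is given by finitely many guarded rules, which ensures (N1) and (N2). Only the first uses urgency. In the first three, $c(\alpha+\gamma)$ is assembled from $c(\alpha)$ and $c(\gamma)$ by adding $\gamma$ to successors of $\alpha$, adding $\alpha$ to successors of $\gamma$, or adding two successors. These operations commute with monoid quotients, which gives (N3).

\subsubsection*{Communication and maximal progress}
Take $BX=\mathcal P_{\mathrm{fin}}(\Sigma\times X)$. Besides the steps of single threads, let two threads with complementary labels perform a joint $\tau$-step. Declare a configuration urgent if it has a $\tau$-step. This covers recursive Timed CCS processes \cite{Wang} built from parallel composition and sums of action prefixes with integer delays, without restriction. A prefix delayed by $d$ is a rule with guard $x\ge d$ that resets its children.

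\subsubsection*{Weighted and quantalic systems}
Give rules weights in a commutative monoid with computable addition and decidable equality. Let $BX$ consist of the finitely supported weight functions on $\Sigma\times X$, and add the weights of steps with the same label and target. Rational rates are one instance. Weights in a quantale with computable finite joins are another.

\subsubsection*{Segala systems}
Let rules lead to finitely supported rational distributions over their possible outcomes. Let $BX$ consist of the convex hulls of finite sets of such distributions on $\Sigma\times X$. Equality is decidable by linear programming. Theorem~\ref{thm:general} then decides timed bisimilarity under combined steps.

\subsubsection*{Timed languages}
For a one-clock timed automaton, take $BX=2\times X^\Sigma$. Let $c(\alpha)$ record whether $\alpha$ contains an accepting thread and, for each letter, the sum of all successors of all its threads. Both components are monoid homomorphisms, so (N3) holds. This is a subset construction, and $\sim$ is timed language equivalence. We recover its decidability, which is due to Ouaknine and Worrell \cite{OW}.

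\section{Conclusion}\label{sec:conclusion}

We have determined when strong timed bisimilarity can be decided for networks of timed automata with thread creation. Quiescent networks are in the same complexity class as single timed automata. Threads that cannot come to rest can permanently hide the actions of others. This raises the complexity to $\HAck$ with one clock, and gives undecidability with two. Abstracting from durations gives undecidability already with one clock. By comparison, reachability for the same model is NP-complete with one clock and EXPTIME-complete in general \cite{CHT}.

Some cases remain open. We have not settled weak timed bisimilarity for one-clock networks. Taking every guard to be $x=0$ shows that it contains weak bisimilarity of untimed BPP. Nor have we settled the weak and time-abstract bisimilarities of quiescent networks. Finally, Theorem~\ref{thm:general} gives no complexity bound, and we do not know whether Theorem~\ref{thm:exptime} extends to communicating threads.

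\appendix
\section{Omitted proofs}

\begin{proof}[Proof of Proposition~\ref{prop:exphard}]
A countdown game has edges $(q,d,q')$ with positive integer weights $d$, an initial vertex $q_0$ and a target $n$, with numbers in binary. At $q$, the first player chooses the weight of an outgoing edge, and the second player chooses an outgoing edge of that weight. The first player wins if the accumulated weight becomes exactly $n$. Deciding the winner is EXPTIME-complete \cite{JLS}.

Use clocks $x$ and $y$. For each edge $(q,d,q')$, take the rules
\[
P_q,\,P'_q\st{d,\ x=d}A_{q,d,q'}[x:=0],\qquad P_q\st{d,\ x=d}A_{q,d}[x:=0],\qquad A_{q,d}\st{q',\ x=0}P_{q'}.
\]
The nonterminal $A_{q,d,q'}$ has the rules of $A_{q,d}$, except that label $q'$ leads to $P'_{q'}$. For every $q$, add $P_q\st{\lab{win},\ x=0\wedge y=n}0$. Since weights are positive, there is no infinite sequence of steps, so the network is quiescent.

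Consider a pair $(P_q,P'_q)$ with equal clock values. Every step other than $\lab{win}$ and the steps to $A_{q,d}$ can be copied, which makes the sides equal. A step to $A_{q,d}$ lets Defender choose an edge $(q,d,q')$. Attacker must then play label $q'$ at once: any other label makes the sides equal, and a positive delay disables both. The resulting pair is $(P_{q'},P'_{q'})$, with $x=0$ and with $y$ recording the accumulated weight. Attacker wins by $\lab{win}$ exactly when this weight is $n$. Thus $P_{q_0}\not\sim P'_{q_0}$, with all clocks zero, if and only if the first player wins the countdown game.
\end{proof}

\end{document}
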